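\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lk}{\lambda_k}
\newcommand{\bal}{\boldsymbol{\alpha}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof of Heath-Brown's $k$-th Derivative Estimate via a
Change of Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A $k$-th derivative estimate is a bound for the exponential sum
\[\Sigma=\sum_{n\le N}e(f(n))\]
in which all that one knows about the real function $f$ is that
$0<\lk\le f^{(k)}(x)\le A\lk$ on $(0,N)$. The classical example is van
der Corput's (see Titchmarsh \cite[Chapter 5]{Titch}), whose leading
term is $N\lk^{1/(2^k-2)}$.

For large $k$ one does much better with the method of Vinogradov
\cite{VB}, for which see also \cite[Chapter 6]{Titch}. This relates
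$\Sigma$ to the mean value
\[J_{s,l}(X)=\int_{[0,1]^l}\Big|\sum_{h\le X}
e(\alpha_1h+\ldots+\alpha_lh^l)\Big|^{2s}d\bal.\]
In this way Robert \cite[Theorem 10]{Rob} obtained the leading term
$N^{1+\ep}\lk^{1/2(k-1)(k-2)}$, for $k\ge 4$ and $N$ in a restricted
range. It is now known that
\begin{equation}\label{mv}
J_{s,l}(X)\ll_{l,\ep}X^{s+\ep}\;\;\;
\big(s=\tfrac12 l(l+1),\; X\ge 1\big)
\end{equation}
for every $l\ge 2$ and $\ep>0$. This is elementary when $l=2$, and was
proved by Wooley \cite{W3} when $l=3$, and by Bourgain, Demeter and Guth
\cite{BDG} when $l\ge 4$. From (\ref{mv}) Heath-Brown
\cite[Theorem 1]{HB} derived the estimate below. Our object is to give a
simpler derivation, which makes the dependence on $A$ explicit at no
extra cost.

\begin{theorem}\label{main}
Fix an integer $k\ge 3$ and a real $\ep>0$. If $f:[0,N]\to\R$ is $k$
times continuously differentiable on $(0,N)$, and satisfies
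$0<\lk\le f^{(k)}(x)\le A\lk$ there, then
\[\Sigma\ll_{k,\ep}A^{3/k(k-1)}N^{1+\ep}
\big(\lk^{1/k(k-1)}+N^{-1/k(k-1)}+N^{-2/k(k-1)}\lk^{-2/k^2(k-1)}\big).\]
\end{theorem}

The mean value estimate (\ref{mv}) is quoted here, just as it is in
\cite{HB}. Everything else will be proved from first principles.

To explain where the simplification lies, we regard $A$ as fixed and let
$H$ be of order $\lk^{-1/k}$. Vinogradov attaches to each $n$ a small
box in $(\R/\Z)^{k-1}$, located at the point with coordinates
$f^{(j)}(n)/j!$, and bounds the number of boxes which can share a point.
This number may be of order $H$, and one is led to the exponent $1/k^2$.
Heath-Brown reaches $1/k(k-1)$ by counting instead the pairs of boxes
which meet. For this he majorizes the count by a double Fourier series
with non-negative coefficients, subdivides the range, applies Cauchy's
inequality, and reassembles the series. He then shows that the surviving
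pairs have the form $n,n+d$ with $d\ll H$, and counts them by applying a
spacing lemma to $f^{(k-2)}(x+d)-f^{(k-2)}(x)$. A count of close pairs
also underlies the recent work of Wang \cite{Wang}, who obtains sharper
bounds in certain ranges from small cap decoupling, under hypotheses on
two consecutive derivatives.

We shall not need to count pairs. Our observation is that Vinogradov's
crude treatment of the overlaps is good enough, provided that one works
locally and \emph{holds the leading coefficient fixed}. Near a point $x$
we replace $f$ by a single polynomial, with leading coefficient
\[\theta(x)=\frac{f^{(k-1)}(x)}{(k-1)!}.\]
Translating the polynomial leaves this coefficient unchanged and moves
the next one through an exact arithmetic progression, so that the
overlaps can be read off at once. The resulting local bound depends on
$f$ only through $\theta(x)$. Since $x$ need not be an integer we may
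integrate this bound, and the proof is finished by taking $\theta(x)$ as
the variable of integration. This one substitution does the work of the
Fourier series, the subdivision and the spacing lemma.

The individual devices are not new. The boxes are Vinogradov's, and the
translation of a polynomial is the standard means of bounding Weyl sums
by mean values (Vaughan \cite[Chapter 5]{Vau}). Wooley
\cite[Section 2]{WA} used translations with a fixed leading coefficient
to gain a factor in mean values over minor arcs, see also Chen, Miao,
Yuan and Zhao \cite[Section 2]{CMYZ}, and our Lemma \ref{local} rests on
the same principle. Halupczok \cite{Hal}, in studying discrete moments,
also passes from a smooth phase to Weyl sums with leading coefficient
$f^{(k-1)}(n)/(k-1)!$. Finally, the insight that the top two coefficients
suffice for Theorem \ref{main} is Heath-Brown's, and the sum over $d$ in
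Section \ref{secGR} is the counterpart of his sum over differences.

The local argument occupies Section \ref{secI}, where $\Sigma$ is bounded
by an integral. The change of variable is made in Section \ref{secGR},
and the theorem is deduced in Section \ref{secP}. We write
$e(x)=e^{2\pi ix}$, and use $[x]$ for the integer part of $x$ and $\|x\|$
for its distance from $\Z$. From now on implied constants depend at most
on $k$ and $\ep$.

\section{Reduction to an Integral}\label{secI}

Let $s=k(k-1)/2$, and let $H$ be a positive integer. For
$\bal\in\R^{k-2}$ and $\beta\in\R$ we put
\[S_y(\bal,\beta)=\sum_{h\le y}
e(\alpha_1h+\ldots+\alpha_{k-2}h^{k-2}+\beta h^{k-1})\]
and, with partial summation in mind,
\[M(\bal,\beta)=|S_H(\bal,\beta)|+H^{-1}\sum_{y=1}^{H-1}|S_y(\bal,\beta)|.\]
Our bound involves two functions of the leading coefficient, namely
\[G(\beta)=H^{-s}\int_{[0,1]^{k-2}}M(\bal,\beta)^{2s}d\bal\]
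and
\[R(\beta)=\#\{d\in\Z:\,0\le d<H,\ \|(k-1)d\beta\|\le H^{2-k}\}.\]
Both have period 1, and neither involves $f$.

\begin{lemma}\label{local}
If $k\ge 3$, and $f^{(k)}$ is continuous and satisfies
$|f^{(k)}(x)|\le H^{-k}$ on $(0,N)$, then
\[\Sigma\ll H+\int_0^N
\big\{H^{-k}G(\theta(x))R(\theta(x))\big\}^{1/2s}dx.\]
\end{lemma}

For the proof we write $T(m)=\sum_{h\le H}e(f(m+h))$. Given any positive
integers $d,h\le H$, the numbers $n+d+h$ with $1\le n<N-2H$ run over all
but $O(H)$ of the integers in $[1,N]$. Averaging over $d$ and $h$ gives
\begin{equation}\label{shift}
\Sigma=\sum_{1\le n<N-2H}H^{-2}\sum_{d\le H}T(n+d)+O(H).
\end{equation}

Fix one such $n$, and any real $x\in(n-1,n)$. Let
\[P(t)=\beta t^{k-1}+ct^{k-2}+\ldots\]
be the Taylor polynomial of order $k-1$ for $f$ about $x$, so that
$\beta=\theta(x)$. Taylor's theorem, applied to $f'$, shows that
\begin{equation}\label{taylor}
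|f'(t)-P'(t)|\le H^{-k}(3H)^{k-1}\ll H^{-1}\;\;\;(n\le t\le n+2H).
\end{equation}
For $1\le d\le H$ let $b_j(d)$ be the coefficient of $t^j$ in $P(n+d+t)$.
Then
\begin{equation}\label{ap}
b_{k-1}(d)=\beta\;\;\;\mbox{and}\;\;\;b_{k-2}(d)=c+(k-1)(n+d)\beta.
\end{equation}
To each $d$ we attach the box
\[B_d=\prod_{j=1}^{k-2}\big[b_j(d),\,b_j(d)+H^{-j}\big),\]
whose volume is $H^{k-1-s}$. If $\bal\in B_d$ then, by (\ref{taylor}),
the function
\[g(t)=f(n+d+t)-(\alpha_1t+\ldots+\alpha_{k-2}t^{k-2}+\beta t^{k-1})\]
satisfies
\[g'(t)=(f'-P')(n+d+t)+\sum_{j=1}^{k-2}j\big(b_j(d)-\alpha_j\big)t^{j-1}
\ll H^{-1}\]
for $0\le t\le H$. Partial summation therefore yields
\[T(n+d)=e(g(H))S_H(\bal,\beta)
-\sum_{y=1}^{H-1}\big\{e(g(y+1))-e(g(y))\big\}S_y(\bal,\beta)
\ll M(\bal,\beta).\]
We raise this to the power $2s$ and average over $B_d$, obtaining
\begin{equation}\label{box}
|T(n+d)|^{2s}\ll H^{s-k+1}\int_{B_d}M(\bal,\beta)^{2s}d\bal.
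\end{equation}

The integrand is defined on $(\R/\Z)^{k-2}$, and each box maps
injectively into this torus. Suppose that a point of the torus is covered
by some of the boxes, and let $d_0$ be the least of their indices.
Comparing last coordinates, we see from (\ref{ap}) that each of the
indices $d$ satisfies $\|(k-1)(d-d_0)\beta\|\le H^{2-k}$. Hence no point
is covered more than $R(\beta)$ times, and (\ref{box}) gives
\[\sum_{d\le H}|T(n+d)|^{2s}\ll H^{2s-k+1}G(\beta)R(\beta).\]
By H\"older's inequality we now have
\[H^{-2}\sum_{d\le H}|T(n+d)|
\le H^{-1}\Big\{H^{-1}\sum_{d\le H}|T(n+d)|^{2s}\Big\}^{1/2s}
\ll\big\{H^{-k}G(\beta)R(\beta)\big\}^{1/2s}.\]
Here $\beta=\theta(x)$, while the left-hand side is independent of $x$.
We may therefore integrate over $x\in(n-1,n)$, and the lemma follows on
inserting the result into (\ref{shift}).

\section{The functions $G$ and $R$}\label{secGR}

So far no lower bound for $f^{(k)}$ has been used. It enters when we
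estimate the averages of $G(\theta(x))$ and $R(\theta(x))$.

\begin{lemma}\label{mean}
Let $f$ be as in Theorem \ref{main}, with $A\lk\le 1$, and take
$H=[(A\lk)^{-1/k}]$. Then
\[\int_0^NG(\theta(x))dx\ll A(N+H^k)H^{\ep}
\;\;\;\mbox{and}\;\;\;
\int_0^NR(\theta(x))dx\ll A(N+H^2)H^{\ep}.\]
\end{lemma}

Let $F\ge 0$ be a bounded measurable function of period 1, and let $q$ be
a positive integer. The derivative of $u=q\theta(x)$ lies between
$\mu=q\lk/(k-1)!$ and $A\mu$, so that $u$ increases through an interval of
length at most $A\mu N$. Since $\lk^{-1}\le A(2H)^k$, changing the
variable from $x$ to $u$ produces
\begin{equation}\label{sub}
\int_0^NF(q\theta(x))dx\le\frac{A\mu N+1}{\mu}\int_0^1F(u)du
\ll A\Big(N+\frac{H^k}{q}\Big)\int_0^1F(u)du.
\end{equation}

The first assertion of the lemma is the case $F=G$, $q=1$, since
Minkowski's inequality and (\ref{mv}) show that
\[\int_0^1G(u)du\le 2^{2s}H^{-s}\max_{y\le H}J_{s,k-1}(y)\ll H^{\ep}.\]
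For the second we note that the term $d=0$ in $R$ contributes $N$. For
each remaining $d$ we use (\ref{sub}) with $q=(k-1)d$, taking $F$ to be
the characteristic function of the set where $\|u\|\le H^{2-k}$. Thus
\[\int_0^NR(\theta(x))dx\ll
N+AH^{2-k}\sum_{d=1}^{H-1}\Big(N+\frac{H^k}{d}\Big)
\ll A(N+NH^{3-k}+H^2\log H),\]
which is enough, because $k\ge 3$.

\section{Proof of the Theorem}\label{secP}

Necessarily $A\ge 1$, and $\Sigma$ is empty unless $N\ge 1$. If $A\lk>1$
or $N<\lk^{-1/k}$, then the first or third term respectively makes the
asserted bound at least $N$, and there is nothing to prove. Otherwise the
integer $H=[(A\lk)^{-1/k}]$ satisfies $1\le H\le N$, and both lemmas
apply. H\"older's inequality, with exponents $2s$, $2s$ and $s/(s-1)$,
then shows that
\begin{eqnarray*}
\Sigma&\ll& H+N^{1-1/s}\left\{H^{-k}\int_0^NG(\theta(x))dx
\int_0^NR(\theta(x))dx\right\}^{1/2s}\\
&\ll& H+A^{1/s}N^{1+\ep}\big\{(H^{-k}+N^{-1})(1+H^2N^{-1})\big\}^{1/2s}\\
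&\ll& A^{1/s}N^{1+\ep}\big\{H^{-k}+N^{-1}+H^2N^{-2}\big\}^{1/2s}.
\end{eqnarray*}
In the last step we used the inequalities $H^{2-k}\le 1$ and
$H\le N(H/N)^{1/s}$. Since $H^{-k}\le 2^kA\lk$, $H\le\lk^{-1/k}$ and
$2s=k(k-1)$, this proves Theorem \ref{main}.

\end{document}
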